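\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\D}{\mathcal{D}}
\newcommand{\head}[1]{\par\medskip\noindent{\sc #1.}\ }
\newenvironment{stm}[1]{\head{#1}\itshape}{\par\medskip}
\newcommand{\bx}{\hspace*{\fill}$\Box$\par\medskip}
\begin{document}

\begin{center}
{\bf\Large Smooth surfaces in the 3-sphere and\\[1mm] generic conformally flat hypersurfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\bf Abstract} \ Suyama showed that an analytic surface in the 3-sphere which satisfies certain first order conditions evolves into the Gauss map of a generic conformally flat hypersurface in Euclidean 4-space. We settle the corresponding problem for smooth surfaces. First, every smooth generic conformally flat hypersurface is analytic along the curvature lines of its middle principal curvature, and the germs of these hypersurfaces are parametrized by two arbitrary smooth functions and four arbitrary analytic functions of one variable. Second, we give a necessary and sufficient condition, tested along two curvature lines, for a smooth surface to have such an evolution. Some non-analytic surfaces satisfy it, whereas some smooth surfaces with Suyama's conditions have no evolution in any coordinates. The other two families of curvature surfaces are characterized as well.

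\section{Introduction}

We determine which smooth surfaces in the unit sphere $S^3$ are Gauss images of curvature surfaces of generic conformally flat hypersurfaces in $\R^4$. Smooth means $C^\infty$, analytic means real analytic, and generic means that the three principal curvatures are everywhere different.

By Cartan \cite{ca}, a conformally flat hypersurface of dimension at least four has at most two principal curvatures. In dimension three generic ones exist, and Hertrich-Jeromin \cite{he} found canonical principal coordinates $(x_1,x_2,x_3)=(x,y,z)$ on them. Namely, every smooth generic conformally flat hypersurface $f$ in $\R^4$, with unit normal $N$, locally has the form
\begin{equation}\label{normal}
\begin{gathered}
I_f=h_1^2dx^2+h_2^2dy^2+h_3^2dz^2,\qquad (h_1,h_2,h_3)=e^P(\cos\varphi,\sin\varphi,1),\\
\kappa_1=\kappa_3+e^{-P}\tan\varphi,\qquad \kappa_2=\kappa_3-e^{-P}\cot\varphi
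\end{gathered}
\end{equation}
(see also \cite{ct} and \cite[\S2.2]{su}). Thus $z$ is the direction of the middle principal curvature. We call $(f,N,\varphi,P)$ with \eqref{normal} a {\it Guichard hypersurface}, and put
\begin{equation}\label{names}
\begin{gathered}
X_i=\partial_if/h_i,\qquad a_i=\kappa_ih_i,\qquad \beta_{ij}=\partial_ih_j/h_i\quad(i\ne j),\\
c_1=\beta_{21},\quad c_2=\beta_{12},\quad b_1=\beta_{31},\quad b_2=\beta_{32},\quad p_1=\beta_{13},\quad p_2=\beta_{23}.
\end{gathered}
\end{equation}

Now let $\phi(x,y)$ be a surface in $S^3$ in principal coordinates, with unit principal vectors $X_1,X_2$ and unit normal $X_3$. Write $d\phi=-a_1X_1dx-a_2X_2dy$. Suppose that functions $\varphi,P$ with $\sin\varphi\cos\varphi\neq0$ satisfy
\begin{equation}\label{suy}
a_1\sin\varphi-a_2\cos\varphi=1,\qquad (a_1)_x=-\varphi_xa_2+P_xa_1,\qquad (a_2)_y=\varphi_ya_1+P_ya_2 .
\end{equation}
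(The case of $-1$ in the first equation reduces to this one on reversing $X_1$ and $X_2$.) We say that $(\phi,\varphi,P)$ {\it extends} if, together with its frame, it is the restriction to $z=0$ of $(N,\varphi,P)$ for a smooth Guichard hypersurface. The conditions \eqref{suy} are necessary for this.

Suyama \cite[Main Theorem 2]{su} proved that they are sufficient when $\phi$ has no umbilics and $\phi,\varphi,P$ are {\it analytic}. His Main Theorem 1 constructs such surfaces from the class $Met^0$ of analytic 2-metrics found by Burstall, Hertrich-Jeromin and Suyama \cite{bhs}. Earlier, Donaldson and Terng \cite{dt} had shown that local {\it analytic} hypersurfaces depend on six functions of one variable. These results rest on the theorems of Cauchy--Kovalevskaya and Cartan--K\"ahler. Yet non-analytic hypersurfaces exist, for instance cylinders over non-analytic surfaces of curvature $-1$. Our first theorem describes all smooth ones.

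\begin{stm}{Main Theorem 1}
(1) Every smooth Guichard hypersurface is analytic in $z$. In particular, the curvature lines of the middle principal curvature of a smooth generic conformally flat hypersurface are analytic curves.

(2) Prescribe the values of $\varphi,P,a_3$ at the origin, with $\sin\varphi\cos\varphi\ne0$, two germs $c_1,c_2$ of smooth functions on the $x$-axis, and four germs $b_1,b_2,p_1,p_2$ of analytic functions on the $z$-axis. Up to isometries of $\R^4$, there is exactly one germ of smooth Guichard hypersurface with these data. Every germ is obtained in this way.

(3) The germ is analytic if and only if the prescribed $c_1,c_2$ are analytic.

In (2) and (3) the $x$-axis may be replaced by the $y$-axis.
\end{stm}

For the second theorem, let $(\phi,\varphi,P)$ be smooth and satisfy \eqref{suy}. The nine functions $u=(a_i,\beta_{ij})$ of \eqref{names} can be read off from it:
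\begin{gather*}
dX_3=b_1X_1dx+b_2X_2dy,\qquad c_1=(a_1)_y/a_2,\qquad c_2=(a_2)_x/a_1,\\
a_3=a_1\cos\varphi+a_2\sin\varphi,\qquad p_1=P_x/\cos\varphi,\qquad p_2=P_y/\sin\varphi .
\end{gather*}
On polynomials in $u$ and its $x,y$-derivatives, let $\D$ be the derivation which commutes with $\partial_x,\partial_y$ and satisfies
\begin{equation}\label{D}
\begin{aligned}
\D a_1&=b_1a_3,&\D a_2&=b_2a_3,\qquad \D a_3=b_1a_1+b_2a_2,\\
\D c_1&=b_1p_2,&\D c_2&=b_2p_1,\\
\D p_1&=(b_1)_x+c_2b_2,\qquad&\D b_1&=-(p_1)_x-c_1p_2-a_1a_3,\\
\D p_2&=(b_2)_y+c_1b_1,&\D b_2&=-(p_2)_y-c_2p_1-a_2a_3 .
\end{aligned}
\end{equation}
Put $w_j=p_j+\ii b_j$. In analogy with Nelson's analytic vectors \cite{ne}, we call $w_j$ {\it $\D$-analytic along a line} if for each compact segment of the line there is a constant $C$ with
\[
|\D^nw_j|\le C^{n+1}n!\qquad\text{on the segment, for all }n\ge0 .
\]
We shall also see that $u_t=\ii\D u$ is a hyperbolic system. Near each point $(x_0,y_0,0)$ it has a smooth complex solution $u(x,y,t)$ issuing from the surface. We call $W_j(t)=w_j(x_0,y_0,t)$, $j=1,2$, the {\it traces} at $(x_0,y_0)$.

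\begin{stm}{Main Theorem 2}
Let $(\phi,\varphi,P)$ be smooth and satisfy \eqref{suy} on an open coordinate rectangle $V$. The following are equivalent.

(i) $(\phi,\varphi,P)$ extends to a neighbourhood of $V\times\{0\}$.

(ii) $w_1$ is $\D$-analytic along one $x$-line of $V$, and $w_2$ is $\D$-analytic along one $y$-line of $V$.

(iii) At each point of $V$, the traces $W_1,W_2$ are analytic at $t=0$.

\noindent The extension is unique as a germ along $V$. These conditions hold for all analytic $(\phi,\varphi,P)$, and also for some surfaces which have no analytic parametrization. On the other hand, there is a smooth surface without umbilics which satisfies \eqref{suy} and does not extend for any choice of principal coordinates and of $\varphi,P$.
\end{stm}

So analyticity in Suyama's theorem cannot be omitted, it is not necessary, and (ii) is its exact replacement. The proof needs neither the absence of umbilics nor the condition $\kappa_1\kappa_2\ne0$ of \cite{su}.

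In \S2 we put the structure equations into characteristic form. In \S3 we solve a Goursat problem for them and prove Main Theorem 1. Main Theorem 2 consists of Theorems 2 and 3 in \S4, together with Examples 1 and 2. In \S4 we also decide when a surface extends to one side, show that the traces can be arbitrary smooth germs, and prove that the components of the set where a surface extends are rectangles. In \S5 we characterize the curvature surfaces which contain the $z$-direction.

Two ideas are taken from elsewhere. Reaching complex values of a variable by solving a hyperbolic system is Lewy's method \cite{le} for elliptic equations in the plane. Solving part of an overdetermined system by iteration, and recovering the rest from the integrability conditions, goes back to Darboux \cite{da}; see also Benfield, Jenssen and Kogan \cite{bjk}.

We close with related work. Matsuura and Suyama \cite{ms} studied in detail analytic curvature surfaces supplied by \cite{su}. Szewieczek \cite{sz} proved that the coordinate surfaces of a Guichard net in $\R^3$ are Calapso's G-surfaces. Donaldson and Terng \cite{dt} also discuss rapidly decreasing data by inverse scattering. Our results concern a neighbourhood of a point or of a surface; on the global side, Lai and Zhu \cite{lz} recently showed that closed conformally flat hypersurfaces in $\R^4$ have no generic points.

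\section{Preliminaries}

Throughout, $\{i,j,k\}=\{1,2,3\}$, $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,1,-1)$ and $(v,v')=\sum_l\epsilon_lv_lv'_l$. We keep the abbreviations $b_j,c_j,p_j$ of \eqref{names}. For hypersurfaces, the content of \S2.1 and \S2.2 is known (\cite{ct}, \cite{dt}, \cite{hsuy}); we give it in a form which also covers single coordinate surfaces.

\subsection{The structure equations}

Given nine functions $u=(a_i,\beta_{ij})$, consider two linear systems, one for an orthonormal frame $(X_1,X_2,X_3,N)$ of $\R^4$ and one for a vector $v=(v_1,v_2,v_3)$:
\begin{gather}
\partial_iN=-a_iX_i,\qquad \partial_iX_j=\beta_{ji}X_i,\qquad \partial_iX_i=-\beta_{ji}X_j-\beta_{ki}X_k+a_iN,\label{F}\\
\partial_iv_j=\beta_{ij}v_i,\qquad \epsilon_i\partial_iv_i=-\epsilon_j\beta_{ij}v_j-\epsilon_k\beta_{ik}v_k.\label{L}
\end{gather}
Write \eqref{L} as $\nabla v=0$, where $\nabla=d-\eta$. This connection preserves $(\ ,\ )$. Let $A_{il}$ be the $l$-th component of $\nabla_ia$, so that $A_{ij}=\partial_ia_j-\beta_{ij}a_i$, and put
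\begin{align*}
E_{ij}&=\partial_k\beta_{ij}-\beta_{ik}\beta_{kj},\\
G_{ij}&=\partial_i\beta_{ij}+\partial_j\beta_{ji}+\beta_{ki}\beta_{kj}+a_ia_j,\\
H_{ij}&=\epsilon_i\partial_i\beta_{ji}+\epsilon_j\partial_j\beta_{ij}+\epsilon_k\beta_{ik}\beta_{jk}.
\end{align*}
Cross differentiation shows that the integrability condition of \eqref{F} in the directions $x_i,x_j$ is
\[
A_{ij}=A_{ji}=E_{ki}=E_{kj}=G_{ij}=0 .
\]
It also shows that the entries of the curvature of $\nabla$ in these directions are $0$, $\pm E_{ik}$, $\pm E_{jk}$ and $\pm H_{ij}$.

We denote by (S) the system $A=E=G=H=0$, and by (S)$_{ij}$ its twelve equations which do not contain $\partial_k$. Thus (S) consists of (S)$_{12}$ and the nine equations $\partial_zu=\D u$. It is symmetric in the indices $1,2$. Among the equations of (S)$_{12}$ are
\begin{equation}\label{dar}
(b_1)_y=c_1b_2,\qquad (p_1)_y=c_2p_2,\qquad (b_2)_x=c_2b_1,\qquad (p_2)_x=c_1p_1 .
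\end{equation}

\subsection{Hypersurfaces and their coordinate surfaces}

With $Q=a_3$, the relations \eqref{normal} read
\begin{equation}\label{ha}
h=e^P(\cos\varphi,\sin\varphi,1),\qquad a=(\sin\varphi,-\cos\varphi,0)+Q(\cos\varphi,\sin\varphi,1).
\end{equation}
They imply $(h,h)=(h,a)=0$ and $(a,a)=1$. Conversely, these three identities and $h_3>0$ imply \eqref{ha} up to the sign of $a$.

\head{Definition and Notation 1} A {\it datum} on a domain $V$ of the plane $x_k=0$ consists of a smooth orthonormal frame $(X_1,X_2,X_3,\phi)$ and smooth functions $\varphi,P,Q$ with $\sin\varphi\cos\varphi\ne0$, such that, for $h$ and $a$ given by \eqref{ha}:

(a) $d\phi=-a_iX_idx_i-a_jX_jdx_j$;

(b) $\partial_iX_j,\partial_iX_k$ are multiples of $X_i$, and $\partial_jX_i,\partial_jX_k$ are multiples of $X_j$;

(c) the form $h_iX_idx_i+h_jX_jdx_j$ is closed.

\noindent A Guichard hypersurface induces a datum, with $\phi=N$, on each coordinate plane. A datum {\it extends} if it is induced in this way. We do not require $\phi$ to be immersed.\bx

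For an immersed surface $\phi(x,y)$, this is the setting of the introduction. Indeed, (a) and (b) say that the coordinates are principal, and the form of $a_1,a_2$ in \eqref{ha} is the first equation of \eqref{suy}. Differentiating that equation, with $(a_2)_x=c_2a_1$ and $(a_1)_y=c_1a_2$, gives
\begin{align*}
h_2\{(a_1)_x+\varphi_xa_2-P_xa_1\}&=a_1\{c_2h_1-(h_2)_x\},\\
h_1\{(a_2)_y-\varphi_ya_1-P_ya_2\}&=a_2\{c_1h_2-(h_1)_y\}.
\end{align*}
Hence the other two equations of \eqref{suy} are equivalent to (c).

\begin{stm}{Proposition 2.1}
(1) A datum determines a real solution $u^0$ of (S)$_{ij}$ for which its frame solves \eqref{F} and $h$ solves \eqref{L}, in the directions $x_i,x_j$. A Guichard hypersurface determines a real solution of (S) by \eqref{names}.

(2) Let $u$ be a real solution of (S) (resp.\ (S)$_{ij}$) on a simply connected domain. At one point choose an orthonormal frame, and a vector $h$ such that \eqref{ha} holds there. Then \eqref{F} and \eqref{L} define, where $h_1h_2\ne0$, a generic conformally flat Guichard hypersurface, unique up to translation (resp.\ a unique datum), which determines $u$.
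\end{stm}

\noindent{\sc Proof.} (1) Condition (b) defines $\beta_{ji},\beta_{ki},\beta_{ij},\beta_{kj}$. Then \eqref{F} holds in the directions $x_i,x_j$, and so does its integrability condition. Put $\beta_{ik}=\partial_ih_k/h_i$ and $\beta_{jk}=\partial_jh_k/h_j$.

By this definition and (c), only the $i$-th component of $\nabla_ih$ can be non-zero. Since $(\nabla_ih,h)=0$ and $h_i\ne0$, we get $\nabla_ih=0$. Next, $\nabla_ia$ is orthogonal to $a$ and $h$, so it is a multiple of $h$. Its $j$-th component $A_{ij}$ vanishes and $h_j\ne0$, so $\nabla_ia=0$. The same holds for $\nabla_j$. The curvature of $\nabla$ is skew-adjoint and annihilates the plane spanned by $a$ and $h$. Having even rank, it vanishes. This proves (S)$_{ij}$. For a hypersurface, apply this to all coordinate planes.

(2) Both linear systems are integrable. As $h$ and $a$ are parallel, their inner products are constant, and \eqref{ha} holds everywhere by continuity. The form $\sum h_lX_ldx_l$ is closed. This settles the case of (S)$_{ij}$. In the case of (S), a primitive $f$ of this form satisfies \eqref{normal}, and so is generic.

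Let $h^*$ be the null vector with $(h^*,a)=0$ and $(h^*,h)=-1$; it is parallel. Expanding the standard basis in $a,h,h^*$ gives $a_ia_j=h_ih_j^*+h_i^*h_j$. So $\kappa_i\kappa_j=\sigma_i+\sigma_j$ with $\sigma_i=h_i^*/h_i$, and the $\sigma_i$ are the eigenvalues of the Schouten tensor. The equations $\partial_ih_j^*=\beta_{ij}h_i^*$ say that this tensor is Codazzi. Hence $f$ is conformally flat.\bx

Consequently a datum on a rectangle $V$ extends if and only if $u^0$ extends to a real smooth solution of (S) near $V$. The dual hypersurface of \cite{hsuy} is then obtained too, from $df^*=\sum h_l^*X_ldx_l$. The local extensions of $u^0$ found below are unique as germs at each point of $V$. They therefore patch together on a neighbourhood of $V$, after shrinking a locally finite cover.

\subsection{Characteristic form}

Let $e_1,e_2,e_3$ be the standard basis of $\C^3$, and put $\partial_\xi=\sum\xi_l\partial_l$. For each of the six triples $\alpha=(i,j,\tau)$ with $i<j$ and $\tau^2=\epsilon_j$, put
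\[
u_\alpha=\beta_{ij}+\tau\beta_{ji},\qquad K_\alpha=\{\xi\in\C^3\mid \xi_i=\tau\xi_j\}={\rm span}\{e_k,\ e_i+\tau^{-1}e_j\}.
\]
Since $\epsilon_i=1$ and $\tau\epsilon_j=\tau^{-1}$, we have, up to quadratic terms in $u$,
\begin{equation}\label{char}
E_{ij}+\tau E_{ji}=\partial_ku_\alpha+\cdots,\qquad G_{ij}+\tau H_{ij}=(\partial_i+\tau^{-1}\partial_j)u_\alpha+\cdots .
\end{equation}
Three further indices $\alpha$ stand for $u_\alpha=a_1,a_2,a_3$, with $K_\alpha=\C^3$. In these nine variables, (S) becomes
\begin{equation}\label{R}
R_\alpha(\xi):=\partial_\xi u_\alpha-q_\alpha(\xi;u)=0\qquad(\xi\in K_\alpha).
\end{equation}
Here $q_\alpha$ is linear in $\xi$ and quadratic in $u$, with constant coefficients. Let $R$ be the list of all $R_\alpha(\xi)$, with $\xi$ running through fixed bases of the $K_\alpha$.

\begin{stm}{Lemma 2.1}
For any smooth $u$ and $\xi,\xi'\in K_\alpha$,
\[
\partial_\xi R_\alpha(\xi')-\partial_{\xi'}R_\alpha(\xi)=\Lambda_\alpha(\xi,\xi',u,R),
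\]
where $\Lambda_\alpha$ is linear in each of its four arguments and has constant coefficients.
\end{stm}

\noindent{\sc Proof.} For $a$, the 1-form $A=da-\eta a$ satisfies $dA=\eta\wedge A-(d\eta-\eta\wedge\eta)a$. This has the stated form, by the description of the curvature in \S2.1. For the other variables we use two identities:
\begin{align*}
\partial_kG_{ij}-\partial_iE_{ij}-\partial_jE_{ji}
&=\partial_i(\beta_{ik}\beta_{kj})+\partial_j(\beta_{jk}\beta_{ki})+\partial_k(\beta_{ki}\beta_{kj}+a_ia_j)\\
&=\beta_{kj}G_{ik}+\beta_{ki}G_{jk}+\beta_{ik}E_{kj}+\beta_{jk}E_{ki}+a_jA_{ki}+a_iA_{kj},\\
\partial_kH_{ij}-\epsilon_i\partial_iE_{ji}-\epsilon_j\partial_jE_{ij}
&=\epsilon_i\partial_i(\beta_{jk}\beta_{ki})+\epsilon_j\partial_j(\beta_{ik}\beta_{kj})+\epsilon_k\partial_k(\beta_{ik}\beta_{jk})\\
&=\beta_{jk}H_{ik}+\beta_{ik}H_{jk}+\epsilon_i\beta_{ki}E_{jk}+\epsilon_j\beta_{kj}E_{ik}.
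\end{align*}
In each, the second equality is the product rule, since the cubic terms on the right cancel in pairs. The first identity plus $\tau$ times the second has the left side
\[
\partial_k(G_{ij}+\tau H_{ij})-(\partial_i+\tau^{-1}\partial_j)(E_{ij}+\tau E_{ji}).
\]
By \eqref{char}, this is the assertion for the above basis of $K_\alpha$.\bx

\section{Determination of hypersurfaces from data on two curvature lines}

Four of the planes $K_\alpha$ are not real, but every $K_\alpha$ has a basis in $\R^2\times\ii\R$. We therefore let $z$ be complex.

\head{Definition and Notation 2} Let $Z$ be one of $\ii\R$, $\C_+=\{{\rm Re}\,z\ge0\}$ and $\C$. For $m=(x,y,z)\in\R^2\times Z$ put $|m|=|x|+|y|+|z|$, and let $B_r=\{|m|\le r\}$. A complex function on $B_r$ is {\it admissible} if it is smooth up to the boundary and, for $Z\neq\ii\R$, holomorphic in $z$ in the interior. In all cases $\partial_z=-\ii\partial_t$ with $t={\rm Im}\,z$. So (S) makes sense for admissible functions, and Lemma 2.1 holds for them.

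We use two types of projections $\pi_\alpha$ along $K_\alpha$. For $a_1,a_2,a_3$, always $\pi_\alpha=0$.

\smallskip
{\it Type I} (only for $Z=\ii\R$): $\pi_{(i,j,\tau)}m=(x_i-\tau x_j)e_i$.

{\it Type II}: $\pi_{(1,2,\tau)}m=(x-\tau y)e_1$ and $\pi_{(i,3,\tau)}m=(z-\tau^{-1}x_i)e_3$.

\smallskip\noindent
Each $\pi_\alpha$ preserves $\R^2\times Z$, and $|\pi_\alpha m|\le|m|$. The {\it Goursat data} of $u$ are the restrictions $g_\alpha$ of $u_\alpha$ to the image of $\pi_\alpha$. Data of type I lie in the plane $z=0$. Data of type II amount to $a$ at the origin, $c_1,c_2$ on the $x$-axis, and $b_1,b_2,p_1,p_2$ on $\{(0,0)\}\times Z$.

Finally, put $u^\dagger(x,y,z)=\overline{u(x,y,\bar z)}$, the conjugation being applied to $a_i$ and $\beta_{ij}$. If $u$ is an admissible solution of (S), so is $u^\dagger$.\bx

Integrating \eqref{R} from $\pi_\alpha m$ to $m$, we see that an admissible solution of (S) satisfies
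\begin{equation}\label{int}
u_\alpha(m)=g_\alpha(\pi_\alpha m)+\int_0^1q_\alpha\bigl(m-\pi_\alpha m;\,u(m_\sigma)\bigr)\,d\sigma,\qquad m_\sigma=(1-\sigma)\pi_\alpha m+\sigma m .
\end{equation}

\begin{stm}{Proposition 3.1}
Let $g_\alpha$ be arbitrary admissible functions on $\pi_\alpha(B_{r_0})$, for either type, with $|g_\alpha|\le C$. There is $r>0$, depending only on $r_0$ and $C$, with the following properties.

(1) On $B_r$, and on every compact convex subset of it preserved by all $\pi_\alpha$, \eqref{int} has exactly one continuous solution with $|u_\alpha|\le C+1$.

(2) The solution on $B_r$ is admissible. It depends smoothly on any real parameter on which the data depend smoothly. If the data are analytic, it is analytic near the origin.

(3) It solves (S). Its germ at the origin is the only germ of an admissible solution with Goursat data $g_\alpha$.
\end{stm}

\noindent{\sc Proof.} {\sc Step 1.} Let $Tu$ be the right side of \eqref{int}. We have $|m-\pi_\alpha m|\le2r$. So for small $r$ the map $T$ preserves the set $\{\max_\alpha\sup|u_\alpha|\le C+1\}$, and its differential has norm at most $1/2$ there. This proves (1).

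The iterates $T^\nu0$ are admissible. Let $\|u\|_n$ be the supremum of the norms of the $n$-th differentials of the $u_\alpha$, taken with respect to $|\cdot|$. The linear maps $m\mapsto m_\sigma$ have norm at most $1$. Hence, for $u$ in the above set, the chain rule gives
\[
\|Tu\|_n\le\tfrac12\|u\|_n+F_n(\|u\|_0,\dots,\|u\|_{n-1})\qquad(n\ge1),
\]
with polynomials $F_n$ and the same $r$ for all $n$. By induction on $n$, the iterates are bounded in every $C^n$, so their limit is admissible. A parameter is treated as one more coordinate, fixed by the maps $m\mapsto m_\sigma$. For analytic data, the same iteration converges on a small ball $|m|\le r'$ of $\C^3$ to a holomorphic function. This proves (2).

{\sc Step 2.} Fix $\alpha$ and $m$, and put $\xi=m-\pi_\alpha m$. As $\pi_\alpha m_\sigma=\pi_\alpha m$, equation \eqref{int} at $m_\sigma$ reads
\[
u_\alpha(m_\sigma)=g_\alpha(\pi_\alpha m)+\int_0^\sigma q_\alpha(\xi;u(m_{\sigma'}))\,d\sigma' .
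\]
Differentiating at $\sigma=1$ shows that $R_\alpha(m-\pi_\alpha m)$ vanishes at $m$, for every $m$. Differentiate this identity in a direction $\xi'\in K_\alpha\cap(\R^2\times\ii\R)$ and evaluate at $m_\sigma$. Since $\pi_\alpha\xi'=0$, we get $R_\alpha(\xi')+\sigma\partial_{\xi'}R_\alpha(\xi)=0$ at $m_\sigma$. By Lemma 2.1,
\[
\frac{d}{d\sigma}\bigl[\sigma R_\alpha(\xi')(m_\sigma)\bigr]
=\sigma\bigl[\partial_\xi R_\alpha(\xi')-\partial_{\xi'}R_\alpha(\xi)\bigr](m_\sigma)
=\sigma\Lambda_\alpha(\xi,\xi',u,R)(m_\sigma).
\]
Such vectors $\xi'$ span $K_\alpha$, and $|\xi|\le2r$. Integration over $[0,1]$ thus gives $\sup|R|\le C'(C+1)r\sup|R|$, with an absolute constant $C'$. For small $r$ this forces $R=0$.

Any other admissible solution with the same data satisfies \eqref{int} and is bounded by $C+1$ on a smaller ball. Uniqueness follows from (1).\bx

\begin{stm}{Proposition 3.2}
Let $u^0$ be a real smooth solution of (S)$_{12}$ near the origin. There is a unique germ of smooth solution $u$ of (S) on $\R^2\times\ii\R$ with $u(x,y,0)=u^0(x,y)$. It satisfies $u^\dagger=u$, and it is analytic if $u^0$ is.
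\end{stm}

\noindent{\sc Proof.} Solve the Goursat problem of type I with the data taken from $u^0$, letting $C$ be a bound for $u^0$ near the origin. The plane $z=0$ is preserved by all $\pi_\alpha$, and on it \eqref{int} follows from (S)$_{12}$ alone. By Proposition 3.1-(1), $u=u^0$ on $B_r\cap\{z=0\}$. The other assertions follow from Proposition 3.1-(2) and (3).\bx

We call $u$ the {\it imaginary evolution} of $u^0$. It satisfies $u_t=\ii\D u$, and the traces at the origin are $W_j(t)=w_j(0,0,\ii t)$, where $w_j=u_{(j,3,\sqrt{-1})}$. Traces at other points are defined by translation.

\begin{stm}{Theorem 1}
Let $u$ be a real smooth solution of (S) near the origin of $\R^3$ (resp.\ of $\R^2\times[0,\infty)$). Then, near the origin, $u$ is the restriction of an admissible solution on $\R^2\times\C$ (resp.\ on $\R^2\times\C_+$).
\end{stm}

\noindent{\sc Proof.} For small real $s$ (resp.\ small $s\ge0$), let $U(x,y,\ii t;s)$ be the imaginary evolution of $u(\cdot,\cdot,s)$. By Proposition 3.1 it is defined on a ball $B_r$ independent of $s$, and is smooth in $(x,y,t,s)$. Put
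\[
Y=\partial_sU-\partial_zU=\partial_sU+\ii\partial_tU .
\]
On $t=0$, both $\partial_sU$ and $\partial_zU$ equal $\D u(\cdot,\cdot,s)$. So $Y=0$ there, and in particular the type I data of $Y$ vanish.

As \eqref{R} has constant coefficients, $Y$ solves the linearized equations $\partial_\xi Y_\alpha=d_uq_\alpha(\xi;U)Y$ for $\xi\in K_\alpha$. Integrating them as in \eqref{int} gives $\|Y\|_0\le\frac12\|Y\|_0$. Thus $Y=0$, which is the Cauchy--Riemann equation in $s+\ii t$. Hence
\[
(x,y,s+\ii t)\longmapsto U(x,y,\ii t;s)
\]
is the required solution.\bx

\noindent{\sc Proof of Main Theorem 1.} By Proposition 2.1 and Theorem 1, $u$ is analytic in $z$. The frame and $h$ solve linear ordinary differential equations in $z$ with coefficients from $u$, and $f_z=h_3X_3$. This gives (1).

For (2), the three constants determine $a$ and $h$ at the origin by \eqref{ha}. Continue the four analytic germs holomorphically, and solve the Goursat problem of type II with $Z=\C$. The solution $u^\dagger$ has the same data, so $u$ is real for real $z$. Proposition 2.1 now gives the hypersurface. Conversely, by Theorem 1 every smooth Guichard hypersurface comes from an admissible solution on $\R^2\times\C$. So $b_j,p_j$ are analytic on the $z$-axis, and the data determine the hypersurface by Propositions 3.1-(3) and 2.1.

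If $c_1,c_2$ are analytic on the $x$-axis, then $u$ is analytic by Proposition 3.1-(2), and hence so is $f$. The converse is clear. This gives (3). The last statement follows from the symmetry of (S).\bx

\head{Example 1} Prescribe $c_1=0$ for $x\le0$ and $c_1=e^{-1/x}$ for $x>0$. Choose the other data so that $a_1a_2\ne0$ and $a_1b_2\ne a_2b_1$ at the origin. Near the origin, $\phi=N(\cdot,\cdot,0)$ is then an immersed surface without umbilics, and it extends. Its curvature line $y=0$ has geodesic curvature $\pm c_1/a_1$, which vanishes on exactly one half of the line. So $\phi$ has no analytic parametrization.

Such examples occur also in the case $\varphi_z\varphi_{xz}\varphi_{yz}\ne0$ studied in \cite{bhs} and \cite{su}. Indeed, $\varphi_z=b_2\cos\varphi-b_1\sin\varphi$. By (S), at the origin
\[
\varphi_{xz}=-(p_1)_z\sin\varphi+\cdots,\qquad \varphi_{yz}=(p_2)_z\cos\varphi+\cdots,
\]
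where the dots depend only on the values of $u$ and $\varphi$. The numbers $b_j$ and $(p_j)_z$ at the origin are at our disposal.\bx

\section{Smooth surfaces in $S^3$ which extend}

In this section all data lie in the $(x,y)$-plane. They are as in Definition and Notation 1, so $\phi$ need not be immersed.

\begin{stm}{Theorem 2}
(1) A datum extends near the origin if and only if its traces $W_1,W_2$ are analytic at $t=0$. In particular, analytic data extend.

(2) It extends near the origin to $z\ge0$, smoothly up to $z=0$, if and only if $W_j(t)=F_j(\ii t)$ for functions $F_1,F_2$ which are admissible near $0$ in $\C_+$.

In both cases the germ of the extension is unique.
\end{stm}

\noindent{\sc Proof.} Let $Z=\C$ in case (1) and $Z=\C_+$ in case (2). In either case the condition says that $W_j(t)=F_j(\ii t)$ with $F_j$ admissible near $0$ in $Z$.

Suppose that $u^0$ extends. By Theorem 1 the extension continues to an admissible solution $u$ on $\R^2\times Z$. Its restriction to $\R^2\times\ii\R$ is the imaginary evolution of $u^0$. So $F_j(z)=w_j(0,0,z)$ are as required. An admissible function on $Z$ is determined by its values on $\ii\R$. Hence $u$ is determined by $u^0$.

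Conversely, let $F_j$ be given. Solve the Goursat problem of type II on $\R^2\times Z$, taking $a(0)$ and $c_1,c_2$ from $u^0$, and taking $F_j(z)$ and $\overline{F_j(\bar z)}$ as the data for $p_j+\ii b_j$ and $p_j-\ii b_j$. The solution $u$ satisfies $u^\dagger=u$, so it is real for real $z$. The imaginary evolution of $u^0$ is also fixed by $\dagger$. It therefore has the same type II data as the restriction of $u$ to $\R^2\times\ii\R$. By Proposition 3.1-(3) the two coincide, and so $u(x,y,0)=u^0(x,y)$.

Analytic data have analytic traces by Proposition 3.2.\bx

The conditions \eqref{suy} put no restriction on the traces:

\begin{stm}{Corollary 4.1}
Germs of data at the origin, up to $O(4)$, correspond bijectively to the following free data: the values of $\varphi,P,Q$ at the origin with $\sin\varphi\cos\varphi\ne0$, two real smooth germs $c_1(x,0),c_2(x,0)$, and two complex smooth germs $W_1(t),W_2(t)$.
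\end{stm}

\noindent{\sc Proof.} The imaginary evolution has the type II data $a(0)$, $c_j(x,0)$, $W_j(t)$ and $\overline{W_j(-t)}$, and these determine it. Conversely, any such data give a solution on $\R^2\times\ii\R$ with $u^\dagger=u$. Its restriction to $z=0$ is a real solution of (S)$_{12}$. Now apply Proposition 2.1.\bx

For instance, $F_1(z)=\exp(-z^{-1/2})$ and $F_2=0$ give a surface which extends to $z\ge0$ but not to a full neighbourhood.

The next criterion does not require solving a differential equation, and it involves only two curvature lines.

\begin{stm}{Theorem 3}
A datum on an open coordinate rectangle $V$ extends if and only if $w_1$ is $\D$-analytic along one line $y=y_0$ of $V$ and $w_2$ is $\D$-analytic along one line $x=x_0$ of $V$. In that case both are $\D$-analytic along every line of $V$.
\end{stm}

\noindent{\sc Proof.} Every solution of (S) satisfies $\partial_z^nu=\D^nu$. If the datum extends, Theorem 1 and Cauchy's inequalities give the bounds on every compact subset of $V$.

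For the converse, consider the formal series
\[
u=\sum_{n\ge0}\frac{\D^nu^0}{n!}\,z^n .
\]
Its coefficients are real smooth functions on $V$. Near each point it is the Taylor series in $z$ of the imaginary evolution, so it satisfies (S) coefficient by coefficient.

Let $V'\subset V$ be a compact rectangle containing $(x_0,y_0)$, and let $L$ be the sum of its width and height. Let $C>0$ be a constant for the two assumed bounds in $V'$. Put
\[
\gamma_0=\max_{V'}\max(|c_1|,|c_2|),\qquad M=2Ce^{(\gamma_0+1)L},\qquad \delta=\min\Bigl(\frac1{2C},\frac1{M^2},\frac1{4M}\Bigr).
\]

{\sc Step 1.} We show that the series converges uniformly on $V'\times\{|z|\le\delta\}$. For a formal series $F=\sum F_nz^n$ put $[F]_\nu=\sum_{n\le\nu}|F_n|\delta^n$. Then $[FF']_\nu\le[F]_\nu[F']_\nu$. Let $\gamma_\nu$ be the maximum of $[c_1]_\nu,[c_2]_\nu$ on $V'$. Let $\omega_\nu(\lambda)$ be the maximum of $[b_1]_\nu,[b_2]_\nu,[p_1]_\nu,[p_2]_\nu$ on the part $|x-x_0|+|y-y_0|\le\lambda$ of $V'$.

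By assumption, $[b_1]_\nu,[p_1]_\nu\le2C$ on $y=y_0$, and $[b_2]_\nu,[p_2]_\nu\le2C$ on $x=x_0$. Integrating \eqref{dar} from these lines gives
\[
\omega_\nu(\lambda)\le2C+\gamma_\nu\int_0^\lambda\omega_\nu(\lambda')\,d\lambda' .
\]
By Gronwall's inequality, $\omega_\nu(L)\le2Ce^{\gamma_\nu L}$. The equations $(c_1)_z=b_1p_2$ and $(c_2)_z=b_2p_1$ give
\[
\gamma_{\nu+1}\le\gamma_0+\delta\,\omega_\nu(L)^2 .
\]
By induction, $\gamma_\nu\le\gamma_0+1$ and $\omega_\nu(L)\le M$ for all $\nu$.

Let $\mu_\nu$ be the maximum of the $[a_l]_\nu$ on $V'$. The first line of \eqref{D} gives $\mu_{\nu+1}\le\mu_0+2\delta M\mu_\nu$, so $\mu_\nu\le2\mu_0$. All the sums $[\,\cdot\,]_\nu$ are thus bounded on $V'$ independently of $\nu$. After halving $\delta$, the convergence is uniform.

{\sc Step 2.} The sum $u$ is continuous, holomorphic in $z$, and real for real $z$. Let $\xi\in K_\alpha\cap(\R^2\times\C)$. We have the formal identity
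\[
(\xi_1\partial_x+\xi_2\partial_y)u_\alpha=q_\alpha(\xi;u)-\xi_3\partial_zu_\alpha .
\]
Its right side converges locally uniformly for $|z|<\delta$. So $u_\alpha$ may be differentiated term by term in the direction $\xi$, and $\partial_\xi u_\alpha=q_\alpha(\xi;u)$.

Take any interior point of $V'$ as the origin. Then $u$ is a continuous solution of \eqref{int}, of type II with $Z=\C$. Its data are admissible: those on the $x$-axis come from $u^0$, and those on the $z$-axis are holomorphic. By Proposition 3.1, $u$ is smooth and solves (S) near that point. Since $V'$ was arbitrary, the datum extends.\bx

Theorem 3 has a consequence of Hartogs type.

\begin{stm}{Corollary 4.2}
For a datum on an open coordinate rectangle $V$, let $\mathcal E$ be the open set of points near which it extends. Every connected component of $\mathcal E$ is a coordinate rectangle. In particular, a datum which extends outside a compact subset of $V$ extends everywhere.
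\end{stm}

\noindent{\sc Proof.} Suppose that a compact horizontal segment and a compact vertical segment meet and lie in $\mathcal E$. Apply Theorem 3 to a slightly larger open rectangle than the one they span. It shows that the spanned rectangle lies in $\mathcal E$.

By induction on the number of edges, $\mathcal E$ contains the smallest coordinate rectangle around any polygonal path in $\mathcal E$ with horizontal and vertical edges. Any two points of a component are joined by such a path. So the component is the product of its two projections. If $V\setminus\mathcal E$ is compact, then $\mathcal E$ contains a whole $x$-line and a whole $y$-line of $V$, and so $\mathcal E=V$.\bx

\head{Example 2} Consider a smooth surface of revolution
\[
\phi(x,y)=(\gamma(x),\ \rho(x)\cos y,\ \rho(x)\sin y),\qquad 0<\rho<1,
\]
where $(\gamma,\rho)$ is a unit speed curve in $S^2\subset\R^2\times\R$. With $X_1=-\phi_x$ and $X_2=-\phi_y/\rho$, we have $a_1=1$ and $a_2=\rho$. Put
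\[
\varphi=\frac\pi2+2\arctan\rho,\qquad e^P=1+\rho^2,\qquad\text{so that}\quad h=(-2\rho,\ 1-\rho^2,\ 1+\rho^2).
\]
Then $\sin\varphi-\rho\cos\varphi=1$ and $P_x=\rho\varphi_x$. Thus every such surface satisfies \eqref{suy}.

Now take $\rho=2^{-1/2}+e^{-1/x^2}$ for $x$ near $0$. The surface has contact of infinite order with a Clifford torus along $x=0$, so it has no umbilics for small $x$. Suppose that a neighbourhood in it of a point with $x=0$ is $N(\cdot,\cdot,0)$ for some smooth Guichard hypersurface, in any coordinates. Take this point as the origin.

The coordinate lines are curvature lines, hence meridians and parallels. All meridians are geodesics, and so is the parallel $x=0$. Therefore $c_1=c_2=0$ along this parallel, which is one of the two coordinate axes. By Main Theorem 1-(3), the hypersurface is analytic near the origin. Then $\rho$, the length of the vector formed by the last two components of $N$, is analytic in the new coordinates. But $\rho-2^{-1/2}$ vanishes to infinite order at the origin without vanishing near it. This contradiction completes the proof of Main Theorem 2.

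The example also shows that (ii) cannot be weakened in two natural ways. The above datum is analytic for $x\ne0$, and on $x=0$ it has the same jets as the analytic datum with $\rho\equiv2^{-1/2}$. So the series $\sum(\D^nu^0)z^n/n!$ has positive radius of convergence at every point. Since $u^0$ does not depend on $y$, the function $w_2$ is $\D$-analytic along every $y$-line. Hence neither pointwise bounds, nor the condition on only one of the two lines, imply that a surface extends.\bx

\section{Curvature surfaces containing the middle direction}

For the remaining two families of curvature surfaces, the criterion is ordinary analyticity along a single curve.

\begin{stm}{Theorem 4}
A datum on an open rectangle $V=I\times J$ of the $(x,z)$-plane extends if and only if $b_2$ and $p_2$ are analytic along one line $\{x_0\}\times J$. The extension is unique as a germ along $V$. The same holds in the $(y,z)$-plane, with $b_1,p_1$ in place of $b_2,p_2$.
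\end{stm}

\noindent{\sc Proof.} Necessity and uniqueness follow from Main Theorem 1, and the last statement follows from the symmetry of (S). So let $u^0$ solve (S)$_{13}$, with $b_2,p_2$ analytic on $x=x_0$.

{\sc Step 1.} We continue $u^0$ to complex $z$. Let $u'$ denote the seven functions $a_1,a_2,a_3,c_1,c_2$ and $p_1\pm\ii b_1$. The system (S)$_{13}$ contains the nine equations
\begin{equation}\label{nine}
\partial_zu'=\D u',\qquad (b_2)_x=c_2b_1,\qquad (p_2)_x=c_1p_1 .
\end{equation}
Fix $z_0\in J$ and $[x_-,x_+]\subset I$ with $x_-<x_0<x_+$. For real $s$ near $z_0$ and small $\delta$, we solve \eqref{nine}, with $\partial_z=-\ii\partial_t$, on the hexagon
\[
\{(x,t)\mid |t|\le\delta,\ \ x_-+|t|\le x\le x_+-|t|\}.
\]
On $t=0$, let $u'$ take its values from $u^0(x,s)$. On $x=x_0$, let $b_2,p_2$ be the values at $s+\ii t$ of their holomorphic continuations.

The last two equations of \eqref{nine} express $b_2,p_2$ through $u'$ by integration in $x$. The first seven give the derivative of each component of $u'$ along $\partial_t$ or $\partial_t\mp\partial_x$ as a quadratic polynomial in $u$. Integrate these from $t=0$, and substitute the expressions for $b_2,p_2$. This gives a fixed point equation for $u'$, whose integral term and its Lipschitz constant are $O(\delta)$ on bounded sets. So it is a contraction for small $\delta$.

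The paths of integration are given by the maps
\[
(x,t)\mapsto(x,\sigma t),\qquad (x\pm(1-\sigma)t,\ \sigma t),\qquad (x_0+\sigma(x-x_0),\ t)\qquad(0\le\sigma\le1).
\]
They preserve the hexagon and do not increase distances in the norm $|x|+|t|$. As in Step 1 of the proof of Proposition 3.1, the solution $U(x,t;s)$ is smooth in all three variables.

On $t=0$ all nine components of $U$ agree with $u^0(x,s)$, because $u^0$ satisfies the last two equations of \eqref{nine}. The function $Y=\partial_sU+\ii\partial_tU$ solves the linearization of \eqref{nine}. Its $u'$-components vanish on $t=0$, by the first seven equations. Its other two components vanish on $x=x_0$, by holomorphy. The contraction property gives $Y=0$.

Thus, near every point of $V$, $u^0$ continues to a function which is smooth in $x$ and holomorphic in $z$. By the identity theorem, the continuation satisfies all of (S)$_{13}$.

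{\sc Step 2.} Take any point of $V$ as the origin. Solve the Goursat problem of type II, with $Z=\C$ and the data of this continuation. The solution $u$ satisfies $u^\dagger=u$. The set $y=0$ is preserved by all $\pi_\alpha$, and on it \eqref{int} follows from (S)$_{13}$ alone. By Proposition 3.1-(1), $u(x,0,z)=u^0(x,z)$ near the origin. Hence the datum extends.\bx

\end{document}
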